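\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Proof of glass order in the nonmean-field Potts glass
with power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether the 10-state Potts glass freezes outside mean-field theory has
so far been studied by simulation. We prove that it does on a ring with
Gaussian interactions decaying as $r^{-\sigma}$. For every number of
states $p$, every $1/2<\sigma<1$, every mean of the interactions and
every size $L$, the spin-glass susceptibility obeys
$\chi_{\rm SG}/L\ge 1/(p-1)-CT^{1/5}$. If the mean is negative, the
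magnetization vanishes in the thermodynamic limit. Unlike recent proofs
for Ising spins, the argument uses neither gauge symmetry nor translation
invariance. It also covers vector spins and power-law interactions in any
space dimension.
\end{abstract}

\maketitle

\section{Introduction}

The slowing down of a supercooled liquid may or may not conceal an
equilibrium glass phase. Much of the case for such a phase rests on
infinite-range spin models, notably the $p$-state Potts glass with $p>4$
\cite{gks,kw}. It is therefore important to know whether these models
still order when their interactions decay with distance.

For $p=10$, simulations on the cubic lattice found no transition
\cite{bkb,lky}. Andrist, Larson and Katzgraber \cite{alk} turned to a ring
with interactions decaying as $r^{-\sigma}$ \cite{kas}, for which
$2/3<\sigma<1$ is the nonmean-field regime. Extrapolating from at most
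$512$ spins, they estimated positive transition temperatures at
$\sigma=0.60$, $0.75$ and $0.85$. The Ising case $p=2$ has very recently
been settled. Franz \cite{franz} proved spin-glass order on the ring for
centered Gaussian bonds and all $1/2<\sigma<1$. Okuyama and Ohzeki
\cite{oo} independently treated long-range Ising models in any dimension,
and Franz, Parisi and Ricci-Tersenghi \cite{fpr} went on to prove replica
symmetry breaking. None of these theorems covers the model of
Ref.~\cite{alk}. That model lacks the gauge symmetry of the centered Ising
glass, both because $p>2$ and because its bonds have a negative mean, which
is not even summable. We know of no earlier proof of glass order in this
model for any $p>2$.

Here we give such a proof for all $p$ and all $1/2<\sigma<1$. It follows
from a general bound: Gaussian bonds that decay more slowly than $1/r$
freeze all pair correlations at low temperature, in mean square, whatever
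other interactions are present. Like Dyson \cite{dyson}, we double the
length scale and sum the losses. The quantity carried from one scale to the
next is a sum of leading eigenvalues of the correlation matrix of one
replica conditioned on another.

Section~\ref{sec:model} defines the model and observables and develops the
tools. The theorems are stated and proved in Sec.~\ref{sec:results}, and
Sec.~\ref{sec:conclusions} lists what remains open.

\section{Model and Observables}
\label{sec:model}

Potts spins $q_i\in\{1,\dots,p\}$ on a ring of $L$ sites interact through
\begin{equation}
{\mathcal H}=-\sum_{i<j}J_{ij}\delta_{q_i,q_j},\qquad
J_{ij}=\frac{z_{ij}+J_0}{r_{ij}^{\sigma}},\qquad
r_{ij}=\frac{L}{\pi}\sin\frac{\pi|i-j|}{L},
\label{eq:potts}
\end{equation}
where the $z_{ij}$ are independent standard Gaussians. Reference~\cite{alk}
takes $p=10$ and mainly $J_0=-1$. We represent the states by unit vectors
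$S_i\in\mathbb{R}^{p-1}$ at the corners of a regular simplex, so that
$X_{ij}:=S_i\cdot S_j=(p\delta_{q_i,q_j}-1)/(p-1)$. With $\langle\cdot\rangle$
the thermal average and $[\cdot]$ the disorder average, the spin-glass and
ferromagnetic susceptibilities are
\begin{equation}
\chi_{\rm SG}(k)=\frac1L\sum_{i,j}[\langle X_{ij}\rangle^2]\cos k(i-j),\qquad
\chi_m(k)=\frac1L\sum_{i,j}[\langle X_{ij}\rangle]\cos k(i-j).
\end{equation}
Both are nonnegative, and we omit the argument when $k=0$. With
$k_{\min}=2\pi/L$, the finite-size correlation length is
$\xi_L=\{\chi_{\rm SG}/\chi_{\rm SG}(k_{\min})-1\}^{1/(2\sigma-1)}/
\{2\sin(k_{\min}/2)\}$. We define $T_c$ as the supremum of the temperatures
$T_0$ such that $\liminf_L\chi_{\rm SG}/L>0$ for all $T<T_0$.

Freezing is measured by
\begin{equation}
\Delta=\frac1{L^2}\sum_{i,j}
\big[\langle X_{ij}^2\rangle-\langle X_{ij}\rangle^2\big].
\end{equation}
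Since $(p-1)X_{ij}^2=1+(p-2)X_{ij}$, we have
\begin{equation}
\frac{\chi_{\rm SG}}{L}=\frac1{p-1}+\frac{p-2}{p-1}\,\frac{\chi_m}{L}-\Delta,
\qquad
\chi_{\rm SG}(k_{\min})\le\chi_m(k_{\min})+L\Delta .
\label{eq:sumrule}
\end{equation}

{\em A wider class of models.} We bound $\Delta$ in the following setting.
Configurations $\omega$ range over a finite set, each $S_i(\omega)$ is a unit
vector in $\mathbb{R}^n$, and the Gibbs weights are $e^{H_z(\omega)}/Z(z)$ with
\begin{equation}
H_z(\omega)=\sum_{i<j}b_{ij}z_{ij}X_{ij}(\omega)+W(\omega).
\label{eq:general}
\end{equation}
The function $W$ is nonrandom and otherwise arbitrary. Cut $\{1,\dots,L\}$
into two intervals whose sizes differ by at most one, and repeat down to
single sites. All intervals that occur, including the whole system, are
called blocks. We assume that, for some $b>0$ and $0<\sigma<1$,
\begin{equation}
b_{ij}\ge b\,|B|^{-\sigma}
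\quad\text{whenever $i<j$ both lie in a block $B$.}
\label{eq:hyp}
\end{equation}
Because $r_{ij}\le|i-j|$, the model (\ref{eq:potts}) belongs to this class
with $n=p-1$ and $b=(p-1)/(pT)$. The mean $J_0$ enters only through $W$.

For vectors and matrices, the dot and $|\cdot|$ denote the Euclidean
(Frobenius) product and norm, and $\|\cdot\|$ is the operator norm.
Inequalities between symmetric matrices are meant as quadratic forms.
Constants $C$ depend only on $n$ unless stated otherwise.

{\em The conditional correlation matrix.} Let $P$, with expectation $\E$, be
the joint law of the disorder $z$ and one Gibbs configuration $\omega$ of the
whole system. For a block $B$ of $N$ sites, let $s(\omega)$ be the $N\times n$
matrix with rows $S_i/\sqrt N$, $i\in B$. Set
\begin{equation}
x=ss^{\mathsf T}=(X_{ij}/N)_{i,j\in B},\qquad
K_B(\omega)=\E\big(\langle x\rangle\,\big|\,\omega\big).
\end{equation}
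Then $|s|=1$, $|x|\le1$, and $K_B$ is positive semidefinite with trace one.
For a positive semidefinite $K$ let
\begin{equation}
\Lambda_\rho(K)=\max\{\Tr QK:\ Q\text{ an orthogonal projection of rank}\le\rho\}
\end{equation}
be the sum of its $\rho$ largest eigenvalues. By the Cauchy--Schwarz
inequality,
\begin{equation}
|\Lambda_\rho(K)-\Lambda_\rho(K')|\le\sqrt\rho\,|K-K'|.
\label{eq:lip}
\end{equation}

{\em Log-concavity.} Call the law $\nu$ of a vector $\zeta$ strongly
log-concave if it has density $e^{-V}$ with $V$ smooth and $\nabla^2V$ bounded
and at least the identity. For every vector $v$, every law $\nu'$ and every
directional derivative $\partial$,
\begin{subequations}
\begin{align}
\Var_\nu(v\cdot\zeta)&\le|v|^2,\label{eq:bl}\\
|\E_{\nu'}\zeta-\E_\nu\zeta|^2&\le2D(\nu'\|\nu),\label{eq:transport}\\
\E_\nu\,\partial V=0,\qquad
\E_\nu(\partial V)^2&=\E_\nu\,\partial^2V,\label{eq:ibp}
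\end{align}
\end{subequations}
where $D$ is the relative entropy. The first line is the Brascamp--Lieb
inequality \cite{bl}. Applied to the linear tilts of $\nu$, it gives
$\log\E_\nu e^{v\cdot(\zeta-\E_\nu\zeta)}\le|v|^2/2$. Hence
$v\cdot(\E_{\nu'}\zeta-\E_\nu\zeta)\le D(\nu'\|\nu)+|v|^2/2$, and optimizing
over $v$ gives the second line. The third is integration by parts.

Given $\omega$, the disorder is strongly log-concave under $P$, because
$V=|z|^2/2-H_z(\omega)+\log Z(z)+{\rm const}$ and $\log Z$ is convex. The use
of this conditional log-concavity, also in the presence of Parisi fields, is
due to Aronow and Lopatto \cite{al}; see also Refs.~\cite{chi,bm}.

{\em An auxiliary measure.} For the rest of this section fix a block $B$ of
$N$ sites, write $K=K_B$, and fix an integer $R$ with
\begin{equation}
2\le R\le(bN^{1-\sigma})^{1/5}.
\label{eq:R}
\end{equation}
We probe the block with fields organized by Parisi's recursion \cite{guerra}.
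Let $M=R^7$ and $\mu_t=t/M$. For a function $\phi(\omega)$ to be chosen in
Lemma~\ref{lem:compare}, and for $Y\in\mathbb{R}^{N\times n}$, define
\begin{equation}
\Phi_M(z,Y)=\log\sum_\omega e^{H_z(\omega)+\phi(\omega)+Y\cdot s(\omega)},
\qquad
\Phi_{t-1}(z,Y)=\frac1{\mu_t}\log\E_y\,e^{\mu_t\Phi_t(z,Y+y)}
\label{eq:recursion}
\end{equation}
for $1\le t\le M$. Here $\E_y$ averages over standard Gaussian fields. Each
$\Phi_t$ is smooth with bounded first and second derivatives, and it is
jointly convex in $(z,Y)$ by H\"older's inequality.

The law $\tilde P$, with expectation $\tE$, is sampled as follows. Draw $z$
standard Gaussian and put $Y_0=0$. For $t=1,\dots,M$, draw $y_t$ with density
$\exp\{\mu_t\Phi_t(z,Y_{t-1}+y_t)-\mu_t\Phi_{t-1}(z,Y_{t-1})\}$ relative to
the standard Gaussian, and put $Y_t=Y_{t-1}+y_t$. Finally draw $\omega$ with
probability proportional to $e^{H_z+\phi+Y_M\cdot s}$. Multiplying these
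factors, the joint density relative to Gaussian measure on
$(z,y_1,\dots,y_M)$ and counting measure on $\omega$ is
\begin{equation}
\exp\Big\{H_z(\omega)+\phi(\omega)+Y_M\cdot s(\omega)
-\frac1M\sum_{t=0}^{M-1}\Phi_t(z,Y_t)\Big\}.
\label{eq:density}
\end{equation}
Given $\omega$, the vector $(z,y_1,\dots,y_M)$ is therefore strongly
log-concave under $\tilde P$.

Let $\F_t$ be generated by $z,y_1,\dots,y_t$, and put
\begin{equation}
a_t=\tE(s|\F_t),\qquad x_t=\tE(x|\F_t),\qquad \Sigma_t=\Cov(s|\F_t),\qquad
G_t=\nabla_Y^2\Phi_t(z,Y_t).
\end{equation}
The last two are operators on $\mathbb{R}^{N\times n}$, and $\Tr\Sigma_t\le1$.
From here on, covariances refer to $\tilde P$, and $\sum_t$ runs over
$0\le t\le M-1$. By Eq.~(\ref{eq:recursion}), each first derivative of
$\Phi_t$, evaluated at $(z,Y_t)$, is a martingale in $t$. Thus
\begin{equation}
\nabla_Y\Phi_t=a_t,\qquad
\partial_{z_{ij}}\Phi_t=b_{ij}\tE(X_{ij}|\F_t),\qquad
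\partial_{\phi(\omega)}\Phi_0=\tilde P(\omega|z).
\label{eq:derivs}
\end{equation}

Three estimates are needed. The first says that $K$ is close to
\begin{equation}
\tilde K(\omega)=\frac1M\sum_t\tE(x_t|\omega).
\end{equation}

\begin{lemma}
\label{lem:compare}
One can choose $\phi$ so that $\omega$ has the same law under $P$ and
$\tilde P$. For this choice, $\E|K-\tilde K|^2\le10R^{-3}$.
\end{lemma}

\begin{proof}
The function $\phi\mapsto[\Phi_0(z,0)]-\sum_\omega P(\omega)\phi(\omega)$ is
unchanged by adding a constant to $\phi$. Jensen's inequality gives
$\Phi_0(z,0)\ge H_z(\omega)+\phi(\omega)$ for every $\omega$, so this function
is at least $\min W+(\max\phi-\min\phi)\min_\omega P(\omega)$. It therefore
has a minimizer. There its gradient vanishes, which by Eq.~(\ref{eq:derivs})
means $\tilde P(\omega)=P(\omega)$.

Put $\Psi_t(Y)=\Phi_t(z,Y)-\Phi_M(z,0)$. On the variables $(z,\omega)$,
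Eq.~(\ref{eq:density}) gives
\begin{equation}
\log\frac{d\tilde P}{dP}=\phi(\omega)+\{\log Z(z)-\Phi_M(z,0)\}+U(z,\omega),
\qquad
e^{U}=\E_y\exp\Big\{Y_M\cdot s-\frac1M\sum_t\Psi_t(Y_t)\Big\},
\label{eq:ratio}
\end{equation}
where the $y_t$ are independent standard Gaussians under $\E_y$.

We bound $U$ on both sides. Let $\bar s=\nabla_Y\Phi_M(z,0)$, so
$|\bar s|\le1$. Convexity gives $\Psi_M(Y)\ge Y\cdot\bar s$, and Jensen's
inequality passes this bound down to every $\Psi_t$. The exponent in
Eq.~(\ref{eq:ratio}) is then at most
$\sum_{u=1}^My_u\cdot\{s-(1-u/M)\bar s\}$, so $U\le2M$. Next, $\mu_t\le1$
implies $e^{\Psi_{t-1}(Y)}\le\E_ye^{\Psi_t(Y+y)}$. Hence
$\E_ye^{\Psi_t(Y_t)}\le\E_ye^{\Psi_M(Y_M)}=e^{M/2}$. Two applications of
Jensen's inequality give $\E_y\Psi_t(Y_t)\le M/2$ and $U\ge-M/2$.

The two laws have the same marginals in $z$ and in $\omega$. The terms of
Eq.~(\ref{eq:ratio}) that depend on only one variable therefore cancel in
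\begin{equation}
D(\tilde P\|P)+D(P\|\tilde P)=\tE U-\E U\le5M/2 .
\end{equation}
Apply Eq.~(\ref{eq:transport}) to the two laws of $z$ given $\omega$, and
average over $\omega$ using the chain rule for $D$. This yields
$\E|\tE(z|\omega)-\E(z|\omega)|^2\le5M$. On the other hand, for $i<j$ in $B$,
Eqs.~(\ref{eq:ibp}), (\ref{eq:density}) and (\ref{eq:derivs}) give
\begin{equation}
\E(z_{ij}|\omega)=Nb_{ij}(x-K)_{ij},\qquad
\tE(z_{ij}|\omega)=Nb_{ij}(x-\tilde K)_{ij}.
\end{equation}
Here $Nb_{ij}\ge R^5$ by Eqs.~(\ref{eq:hyp}) and (\ref{eq:R}). Both matrices
are symmetric with diagonal entries $1/N$, so
$\E|K-\tilde K|^2\le10MR^{-10}=10R^{-3}$.
\end{proof}

We keep this $\phi$ from now on. The second estimate says that the fields
remove all large thermal fluctuations. It is a discrete form of stochastic
localization \cite{eldan}, and closely related bounds appear in
Refs.~\cite{chi,interp}.

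\begin{lemma}
\label{lem:local}
$\sum_t\tE\|G_t\|^2\le2$ and $M^{-1}\sum_t\tE\|\Sigma_t\|\le3R^{-2}$.
\end{lemma}

\begin{proof}
Differentiating Eq.~(\ref{eq:recursion}) twice gives $G_M=\Sigma_M$ and
$G_t=\tE(G_{t+1}|\F_t)+\mu_{t+1}\Cov(a_{t+1}|\F_t)$. The matrices $\Sigma_t$
obey the same recursion with $1$ in place of $\mu_{t+1}$. Backward induction
yields
\begin{equation}
\mu_{t+1}\Sigma_t\le G_t\le\Sigma_t\le I\qquad(t<M).
\label{eq:sandwich}
\end{equation}
Given $\F_t$, the density of $Y_{t+1}$ is proportional to
$\exp\{Y\cdot Y_t-|Y|^2/2+\mu_{t+1}\Phi_{t+1}(z,Y)\}$. This is an exponential
family with parameter $Y_t$ and log-normalizer
$|Y_t|^2/2+\mu_{t+1}\Phi_t(z,Y_t)+{\rm const}$. Differentiating the
log-normalizer twice, and the identity $a_t=\tE(a_{t+1}|\F_t)$ once, we get
\begin{equation}
\Cov(Y_{t+1}|\F_t)=I+\mu_{t+1}G_t\le2I,\qquad
\Cov(a_{t+1},Y_{t+1}|\F_t)=G_t .
\end{equation}
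By the Cauchy--Schwarz inequality,
$\|G_t\|^2\le2\tE(|a_{t+1}-a_t|^2|\F_t)$. Since $a_t$ is a martingale in the
unit ball, the first bound follows.

For the second bound, use $\|\Sigma_t\|\le1$ when $t<R^4$ and
Eq.~(\ref{eq:sandwich}) otherwise:
\begin{equation}
\frac1M\sum_t\tE\|\Sigma_t\|
\le R^{-3}+\sum_{t=R^4}^{M-1}\frac{\tE\|G_t\|}{t+1}
\le R^{-3}+\sqrt{2R^{-4}}\le3R^{-2}. \qedhere
\end{equation}
\end{proof}

The third estimate replaces the path $a_t$ by $R$ matrices whose
fluctuations, given $\omega$, are small in every direction. Put $\ell=R^6$
and divide the levels into windows
$I_\alpha=\{(\alpha-1)\ell,\dots,\alpha\ell-1\}$, $\alpha=1,\dots,R$.

\begin{lemma}
\label{lem:window}
There are random $N\times n$ matrices $A_1,\dots,A_R$ such that
\begin{equation}
\frac1M\sum_{\alpha}\sum_{t\in I_\alpha}\tE|a_t-A_\alpha|^2\le\frac1R,
\qquad
\tE\,\|\Cov(A_\alpha|\omega)\|\le CR^{-2}.
\end{equation}
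\end{lemma}

\begin{proof}
Fix $\alpha$. Let $w_t=\min(u,\ell-u)/\lfloor\ell^2/4\rfloor$ if
$t=(\alpha-1)\ell+u$ with $0\le u\le\ell$, and $w_t=0$ otherwise. These
weights sum to one and satisfy
\begin{equation}
w_0=w_M=0,\qquad w_t\le C/\ell,\qquad
\kappa:=\sum_{t=1}^M(w_t-w_{t-1})^2\le C/\ell^3 .
\end{equation}
Set $A_\alpha=\sum_tw_ta_t$. For $t\in I_\alpha$, convexity and the martingale
property give
$\tE|a_t-A_\alpha|^2\le\tE|a_{\alpha\ell}|^2-\tE|a_{(\alpha-1)\ell}|^2$. The
sum over windows telescopes, and $\ell/M=1/R$. This proves the first bound.

Now condition on $\omega$, and let $e^{-V}$ be the conditional Lebesgue density
of $(z,y_1,\dots,y_M)$. For a unit vector $v\in\mathbb{R}^{N\times n}$, let
$\partial$ be the derivative in the direction that moves each $y_t$ by
$(w_t-w_{t-1})v$. This moves $Y_t$ by $w_tv$, so Eq.~(\ref{eq:density}) gives
\begin{equation}
\partial V=\sum_{t=1}^M(w_t-w_{t-1})\,v\cdot y_t+\frac{v\cdot A_\alpha}{M},
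\qquad
\partial^2V=\kappa+\frac1M\sum_tw_t^2\,v\cdot G_tv .
\end{equation}
The first term of $\partial V$ has conditional variance at most $\kappa$ by
Eq.~(\ref{eq:bl}). The variance of $\partial V$ itself is given by
Eq.~(\ref{eq:ibp}). Therefore
\begin{equation}
\Var(v\cdot A_\alpha|\omega)\le4M^2\kappa
+2M\sum_tw_t^2\,\tE\big(\|G_t\|\,\big|\,\omega\big).
\end{equation}
The right side does not depend on $v$, so it bounds
$\|\Cov(A_\alpha|\omega)\|$. By Lemma~\ref{lem:local} and the Cauchy--Schwarz
inequality, its mean is at most
$CM^2\ell^{-3}+CM\ell^{-3/2}=CR^{-4}+CR^{-2}$.
\end{proof}

\section{Results}
\label{sec:results}

We first state the general bound, then its consequences for the Potts glass.

\begin{theorem}
\label{thm:general}
For every model (\ref{eq:general}) satisfying Eq.~(\ref{eq:hyp}), and every
$L$,
\begin{equation}
\Delta\le C(n,\sigma)\,b^{-1/5}.
\end{equation}
The constant depends neither on $W$ nor on the set of configurations.
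\end{theorem}

\begin{theorem}
\label{thm:potts}
Consider the model (\ref{eq:potts}) with $p\ge2$ and $1/2<\sigma<1$.

(a) For all $J_0$, $L$ and $T$,
\begin{equation}
\frac{\chi_{\rm SG}}{L}\ge\frac1{p-1}-C(p,\sigma)\,T^{1/5}.
\end{equation}
In particular, $T_c>0$.

(b) If $J_0<0$, then $\chi_m$ and $\chi_m(k_{\min})$ are $O(L^\sigma)$,
uniformly in $T$. Moreover, $\limsup_L\chi_{\rm SG}/L\le1/(p-1)$, and
$\liminf_L\xi_L/L$ tends to infinity as $T\to0$.

(c) If $J_0=0$ and $T\ge p\sqrt{10\,\zeta(2\sigma)}$, where $\zeta$ is
Riemann's zeta function, then $\chi_{\rm SG}\le2$ for all $L$. Hence
$0<T_c<\infty$.
\end{theorem}

Taking $p=10$ and $J_0=-1$ proves the conclusion $T_c(\sigma)>0$ of
Ref.~\cite{alk} at the three simulated exponents, and at every other exponent
in $(1/2,1)$. Part (b) shows that the order is not ferromagnetic and that the
constant $1/(p-1)$ in part (a) is optimal.

The central step is that halving the number of retained eigenvalues of $K$
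costs little.

\begin{proposition}
\label{prop:gap}
For every block $B$ and every integer $R$ satisfying Eq.~(\ref{eq:R}),
\begin{subequations}
\begin{align}
\E\Lambda_{2nR}(K_B)&\le\E\Lambda_{nR}(K_B)+C/R,\label{eq:gap}\\
\big[\langle|x|^2\rangle-|\langle x\rangle|^2\big]
&\le4\{1-\E\Lambda_{nR}(K_B)\}+C/R.\label{eq:freeze}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
By Eq.~(\ref{eq:lip}) and Lemma~\ref{lem:compare}, replacing $K$ by $\tilde K$
changes $\E\Lambda_{nR}$ and $\E\Lambda_{2nR}$ by at most $C/R$.

Write $x_t=a_ta_t^{\mathsf T}+\tE\{(s-a_t)(s-a_t)^{\mathsf T}|\F_t\}$. A
projection $Q$ of rank at most $2nR$ on $\mathbb{R}^N$ acts on
$\mathbb{R}^{N\times n}$ with rank at most $2n^2R$. For every $\omega$ and every
such $Q$, therefore,
\begin{equation}
\Tr Q\tilde K(\omega)\le\frac1M\sum_t
\tE\big(|Qa_t|^2+2n^2R\,\|\Sigma_t\|\,\big|\,\omega\big).
\label{eq:trace}
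\end{equation}

Let $\Pi(\omega)$ project onto the span of the columns of the $R$ matrices
$\bar A_\alpha=\tE(A_\alpha|\omega)$. Its rank is at most $nR$. Given $Q$, let
$\Pi+Q'$ be the projection onto the sum of the ranges of $\Pi$ and $Q$. Then
$Q'$ is a projection of rank at most $2nR$, it annihilates every
$\bar A_\alpha$, and
\begin{equation}
\Tr Q\tilde K\le\Lambda_{nR}(\tilde K)+\Tr Q'\tilde K .
\end{equation}
For $t\in I_\alpha$ we have
$Q'a_t=Q'(a_t-A_\alpha)+Q'(A_\alpha-\bar A_\alpha)$, so
\begin{equation}
\tE\big(|Q'a_t|^2\big|\omega\big)\le
2\tE\big(|a_t-A_\alpha|^2\big|\omega\big)+4n^2R\,\|\Cov(A_\alpha|\omega)\|.
\end{equation}
Insert this in Eq.~(\ref{eq:trace}) for $Q'$. The resulting bound on
$\Tr Q'\tilde K$ does not depend on $Q$, and by Lemmas~\ref{lem:local} and
\ref{lem:window} its mean is at most $C/R$. Maximizing over $Q$ at each
$\omega$ proves Eq.~(\ref{eq:gap}).

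Next put $\bar q=M^{-1}\sum_t\tE|a_t|^2$. Equation~(\ref{eq:trace}) and
Lemma~\ref{lem:local} give
\begin{equation}
\E\Lambda_{nR}(K)\le\bar q+C/R.
\label{eq:qbar}
\end{equation}
We also have $[|\langle x\rangle|^2]=\E\,x\cdot K$ and
$\E\,x\cdot\tilde K=M^{-1}\sum_t\tE|x_t|^2$. By Lemma~\ref{lem:compare}, the
left side of Eq.~(\ref{eq:freeze}) is thus at most
$M^{-1}\sum_t\tE|x-x_t|^2+C/R$. A conditional mean minimizes the mean square
error, so
\begin{equation}
\tE|x-x_t|^2\le\tE|ss^{\mathsf T}-a_ta_t^{\mathsf T}|^2
\le4\tE|s-a_t|^2=4(1-\tE|a_t|^2).
\end{equation}
Averaging over $t$ and using Eq.~(\ref{eq:qbar}) proves
Eq.~(\ref{eq:freeze}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\Delta\le1$, and $\Delta=0$ for $L=1$, we may assume $b\ge32$ and
$L\ge2$. Put $R_0=1$ and $R_h=\lfloor(b\,2^{(h-1)(1-\sigma)})^{1/5}\rfloor$ for
$h\ge1$. We claim that every block with at most $2^h$ sites satisfies
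\begin{equation}
\E\Lambda_{nR_h}(K_B)\ge1-C\sum_{u=1}^hR_u^{-1},
\label{eq:induction}
\end{equation}
where $C$ is the constant in Eq.~(\ref{eq:gap}).

For a single site $K_B=1$, so the claim holds at $h=0$. Assume it at $h-1$.
Since $R_h\ge R_{h-1}$, only blocks with $2^{h-1}<|B|\le2^h$ need attention.
The halves $B'$, $B''$ of such a block have at most $2^{h-1}$ sites. The
corresponding principal submatrices of $K_B$ are $(|B'|/|B|)K_{B'}$ and
$(|B''|/|B|)K_{B''}$. The direct sum of the optimal projections for the two
halves shows that
\begin{equation}
\Lambda_{2nR_h}(K_B)\ge\frac{|B'|}{|B|}\Lambda_{nR_{h-1}}(K_{B'})
+\frac{|B''|}{|B|}\Lambda_{nR_{h-1}}(K_{B''}).
\end{equation}
The integer $R_h$ satisfies Eq.~(\ref{eq:R}) for $B$, so Eq.~(\ref{eq:gap})
completes the induction.

Because $\sigma<1$, we have $\sum_{u\ge1}R_u^{-1}\le C(\sigma)b^{-1/5}$. Apply
Eqs.~(\ref{eq:induction}) and (\ref{eq:freeze}) to the whole system, with
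$2^{h-1}<L\le2^h$ and $R=R_h$. The left side of Eq.~(\ref{eq:freeze}) is then
$\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
Part (a) follows from Theorem~\ref{thm:general} and Eq.~(\ref{eq:sumrule}).
For the other parts put $f(u)=\{(L/\pi)\sin(\pi u/L)\}^{-\sigma}$ for
$1\le u\le L-1$. Then $f(u)\le\{(2/\pi)\min(u,L-u)\}^{-\sigma}$, so
\begin{equation}
\sum_{u=1}^{L-1}f(u)^2\le5\zeta(2\sigma).
\label{eq:rowsum}
\end{equation}

(b) Here constants may depend on $p$, $\sigma$ and $J_0$. The thermal energy
is at most its infinite-temperature value, and at infinite temperature
$\langle X_{ij}\rangle=0$ for $i\ne j$. Hence
\begin{equation}
|J_0|\sum_{i<j}f(j-i)[\langle X_{ij}\rangle]
\le\Big[\max_q\sum_{i<j}f(j-i)z_{ij}X_{ij}\Big]\le CL.
\label{eq:energy}
\end{equation}
The last step holds because the maximum is over $p^L$ centered Gaussians of
variance $O(L)$.

Extend $f$ to the cycle $\mathbb{Z}_L$ by $f(0)=2f(1)$. A negative power of a
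positive concave function is convex. With this choice of $f(0)$, the second
differences $f''(u)$ are therefore nonnegative for all $u\ne0$. They sum to
zero around the cycle, so $\hat f(k)=\sum_uf(u)\cos ku$ satisfies
\begin{equation}
(2-2\cos k)\hat f(k)=\sum_{u\ne0}f''(u)(1-\cos ku)\ge0
\end{equation}
at all wave vectors $k$ of the ring. Also $\hat f(0)>0$.
Equation~(\ref{eq:energy}) now reads $\sum_k\hat f(k)\chi_m(k)\le CL$, with all
terms nonnegative.

For $\gamma=0,1$, convergence of Riemann sums gives
\begin{equation}
L^{\sigma-1}\hat f(\gamma k_{\min})\to
\pi^\sigma\int_0^1\frac{\cos2\pi\gamma\theta}{\sin^\sigma\pi\theta}\,d\theta>0 .
\end{equation}
For $\gamma=1$, positivity holds because the cosine has mean zero on $(0,1/2)$
and both factors decrease there. Thus $\chi_m$ and $\chi_m(k_{\min})$ are
$O(L^\sigma)$. By Eq.~(\ref{eq:sumrule}),
$\limsup_L\chi_{\rm SG}/L\le1/(p-1)$ and
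$\limsup_L\chi_{\rm SG}(k_{\min})/L\le CT^{1/5}$. Together with part (a), the
latter bound gives the statement on $\xi_L$.

(c) We adapt the It\^o argument of Ref.~\cite{absy}. Consider all subsystems of
the ring with arbitrary nonrandom one-site potentials added. In such a system
let $d_{ij}$ be the largest possible change of the conditional Gibbs
probability of an event $\{q_j=c\}$ when the prescribed value of $q_i$ is
changed. Let $g_{ij}\le1$ be the supremum of $[d_{ij}^2]$ over all these
systems containing $i$ and $j$. Put $v_{il}=T^{-2}r_{il}^{-2\sigma}$. By
Eq.~(\ref{eq:rowsum}), $\sum_{l\ne i}v_{il}\le1/(2p^2)$.

Let $i\ne j$. Prescribing $q_i=c'$ removes site $i$ and adds
$\sum_lu_l\delta_{q_l,c'}$ to the exponent, where $u_l=J_{il}/T$. Let
$F_{cc'}(u)$ be the resulting probability of $q_j=c$. Its derivative
$\partial_lF$ is the thermal covariance of $\delta_{q_l,c'}$ and
$\delta_{q_j,c}$, and
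$\partial_l^2F=(1-2\langle\delta_{q_l,c'}\rangle)\partial_lF$. Both are bounded
in absolute value by $d_{lj}/4$, evaluated in the reduced system.

Realize the $u_l$ as endpoints of independent Brownian motions with variances
$v_{il}$ at time one, independent of the remaining bonds. It\^o's formula and
the Cauchy--Schwarz inequality give
\begin{equation}
\big[\{F_{cc'}(u)-F_{cc'}(0)\}^2\big]
\le\Big(\frac18+\frac1{32}\sum_{l\ne i}v_{il}\Big)\sum_{l\ne i}v_{il}g_{lj}
\le\frac14\sum_{l\ne i}v_{il}g_{lj}.
\end{equation}
Since $F_{cc'}(0)$ does not depend on $c'$, we have
$d_{ij}^2\le4\sum_{c,c'}\{F_{cc'}(u)-F_{cc'}(0)\}^2$. Therefore
$g_{ij}\le p^2\sum_{l\ne i}v_{il}g_{lj}$. Summing over $i\ne j$ and adding
$g_{jj}=1$ gives $\sum_ig_{ij}\le1+\frac12\sum_lg_{lj}$, so $\sum_ig_{ij}\le2$.
In the original system, symmetry among the $p$ states gives
$|\langle X_{ij}\rangle|\le d_{ij}$. Hence $\chi_{\rm SG}\le2$.
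\end{proof}

The closest earlier result is Theorem~1 of Franz \cite{franz}, which gives
$\Delta\le CT$ for Ising spins with centered bonds. His proof shows that the
overlap in a window is close to the overlap of the whole sample, and it relies
on gauge transformations and translation invariance. In the mean-field
analysis of Ref.~\cite{chi}, a symmetry likewise removes the dependence on the
conditioning configuration $\omega$. We allow that dependence, and we allow
different parts of the ring to have different overlaps. Two steps make this
possible, and we believe them to be new: the comparison at fixed law of
$\omega$ in Lemma~\ref{lem:compare}, and the eigenvalue induction based on
Proposition~\ref{prop:gap}.

In the centered Ising case our exponent $1/5$ is weaker than that of
Ref.~\cite{franz}. In exchange, Theorem~\ref{thm:general} covers (1) all $p$;
(2) arbitrary bond means, fields and additional interactions, including random
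ones independent of $z$, by conditioning on them; (3) XY and Heisenberg spins,
because the bound is uniform over finite discretizations of the sphere; and
(4) cubes of dyadic side in $d$ dimensions, with bond standard deviations at
least $r^{-d\sigma}$, $\sigma<1$. For (4), number the sites so that each
halving cuts a longest side. A block then has diameter at most
$2\sqrt d\,|B|^{1/d}$, and Eq.~(\ref{eq:hyp}) holds with $b$ proportional to
$1/T$. In all these cases $x$ has trace one and rank at most $n$, so
$|x|^2\ge1/n$. The spin-glass susceptibility divided by the number of spins is
therefore at least $1/n-O(T^{1/5})$.

\section{Conclusions}
\label{sec:conclusions}

The Potts glass on a ring with Gaussian power-law interactions has glass order
at positive temperature for every number of states and every $1/2<\sigma<1$.
This includes the 10-state model of Ref.~\cite{alk} throughout its
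nonmean-field regime, where the order occurs with zero magnetization.

Several questions remain open. We proved that the order disappears at high
temperature only for $J_0=0$; for $J_0<0$ we established the ordered phase but
not the expected bound $T_c<\infty$. Our constants are too crude to test the
numerical values of $T_c$, and we determine neither the order of the transition
nor the pattern of replica symmetry breaking. Finally, the proof needs direct
bonds between distant spins, so it does not decide whether nearest-neighbor
10-state Potts glasses order.

\begin{thebibliography}{99}
\bibitem{gks} D.~J. Gross, I. Kanter, and H. Sompolinsky, Phys. Rev. Lett.
{\bf 55}, 304 (1985).
\bibitem{kw} T.~R. Kirkpatrick and P.~G. Wolynes, Phys. Rev. B {\bf 36}, 8552
(1987).
\bibitem{bkb} C. Brangian, W. Kob, and K. Binder, Europhys. Lett. {\bf 59}, 546
(2002).
\bibitem{lky} L.~W. Lee, H.~G. Katzgraber, and A.~P. Young, Phys. Rev. B
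{\bf 74}, 104416 (2006).
\bibitem{alk} R.~S. Andrist, D. Larson, and H.~G. Katzgraber, arXiv:1009.1916.
\bibitem{kas} G. Kotliar, P.~W. Anderson, and D.~L. Stein, Phys. Rev. B
{\bf 27}, 602 (1983).
\bibitem{franz} S. Franz, {\em Phase transitions in 1D spin glass models with
power law interactions with and without a random field}, arXiv:2612.43423.
\bibitem{oo} M. Okuyama and M. Ohzeki, {\em Existence of a spin-glass phase in
Ising spin glasses with long-range interactions in arbitrary dimensions},
preprint (2026), as described in Refs.~\cite{franz,fpr}.
\bibitem{fpr} S. Franz, G. Parisi, and F. Ricci-Tersenghi, arXiv:2612.47081.
\bibitem{dyson} F.~J. Dyson, Commun. Math. Phys. {\bf 12}, 91 (1969).
\bibitem{bl} H.~J. Brascamp and E.~H. Lieb, J. Funct. Anal. {\bf 22}, 366
(1976).
\bibitem{al} P.~M. Aronow and P. Lopatto, preprint (2026), as credited in
Ref.~\cite{chi}.
\bibitem{chi} H.-B. Chen, F.-H. Ho, and V. Issa, arXiv:2610.18744.
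\bibitem{bm} J. Boursier and J.-C. Mourrat, arXiv:2610.18350.
\bibitem{guerra} G. Parisi, J. Phys. A {\bf 13}, L115 (1980); F. Guerra,
Commun. Math. Phys. {\bf 233}, 1 (2003).
\bibitem{eldan} R. Eldan, Geom. Funct. Anal. {\bf 23}, 532 (2013).
\bibitem{interp} {\em Interpolation is all you need: mean-field spin-glasses
beyond convexity}, arXiv:2612.24240.
\bibitem{absy} A. Adhikari, C. Brennecke, P. von Soosten, and H.-T. Yau,
J. Stat. Phys. {\bf 183}, 35 (2021).
\end{thebibliography}

\end{document}
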